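\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\MDol}{M_{\rm Dol}}
\newcommand{\MDR}{M_{\rm DR}}
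\newcommand{\MHod}{M_{\rm Hod}}
\newcommand{\MB}{M_{\rm B}}

\begin{document}
\title[A splitting principle for flat bundles]{A uniform splitting
principle and a rigidity theorem for Chern classes of flat bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $X$ be a connected smooth projective variety over $\C$, and let
$(E,\nabla)$ be a flat bundle on $X$. Its Chern classes $c_n(E)\in CH^n(X)$
lift to algebraic differential characters
$c_n(E,\nabla)\in\HH^n(X,\Omega^\infty\sK_n)$ (\cite{E2}). For $n\ge2$ their
images in $H^{2n-1}(X,\C/\Z(n))$ are torsion, by Reznikov's theorem \cite{R}.
The classes themselves move with $(E,\nabla)$, as one sees on sums of line
bundles over an abelian variety. Bloch conjectured that $c_n(E)$ lies in the
last step of the Bloch-Beilinson filtration, as products of $n$ elements of
$\Pic^0$ do (see \cite{La}, Conjecture 1.1).

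The Riemann-Roch formula (\cite{E1}, \cite{BE2}) accounts for this in one
situation. If $f:X'\to X$ is smooth and projective of relative dimension $m$,
and $L$ is a flat line bundle on $X'$, its image in the Chow ring reads
$$
\ch\Big(\sum_j(-1)^jR^jf_*(\Omega^\bullet_{X'/X}\otimes L)\Big)
=(-1)^mf_*\big(c_m(\Omega^1_{X'/X})\cdot e^{c_1(L)}\big).
$$
So these classes are computed by line bundles on a cycle which is generically
finite over $X$ and does not depend on $L$. One may ask how much of this holds
for flat bundles with no given geometric origin, or for a single $R^jf_*$. We
prove two theorems, with no assumption on the rank or on the monodromy. By an
{\em alteration} we mean a surjective generically finite morphism from a
connected smooth projective variety.

\begin{thm}\label{thm1}
For each $r\ge1$ there are an alteration $\pi:Y\to X$ and a finite union
$T\subset\Pic(Y)^r$ of translates of abelian subvarieties, such that the
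classes $[\pi^*E]\in K_0(Y)$ of the flat bundles of rank $r$ on $X$ are exactly
the sums
$$
[M_1]+\dots+[M_r],\qquad (M_1,\dots,M_r)\in T.
$$
\end{thm}

The point is that one $Y$ serves for all $E$, so that all Chern classes of all
flat bundles of rank $r$ become polynomials in divisors at the same time. This
is false for general bounded families of bundles (see \ref{subsec:surf}).

\begin{thm}\label{thm2}
One can choose $\pi$ so that moreover the following holds. If $(E,\nabla)$ and
$(E',\nabla')$ lie in the same connected component of the moduli space of flat
bundles of rank $r$, then
$$
\pi^*c_2(E,\nabla)-\pi^*c_2(E',\nabla')
=\sum_k q_k\,c_1(L_k,\nabla_k)\cdot c_1(L'_k,\nabla'_k)
$$
in $\HH^2(Y,\Omega^\infty\sK_2)\otimes\Q$, and hence in $CH^2(Y)\otimes\Q$, for
some $q_k\in\Q$ and some flat line bundles $L_k$, $L_k'$ on $Y$.
\end{thm}

Thus $c_2$ is rigid modulo products of flat line bundles, and modulo those it
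takes finitely many values in each rank. Both theorems apply to each
Gau{\ss}-Manin bundle $R^jf_*(\Omega^\bullet_{X'/X}\otimes E)$ separately, the
second one along families in which its rank is constant. In section 3 we
deduce that $\ch_n$ is the direct image of a product of $n$ classes of $\Pic^0$
on the components whose spectral covers are smooth, and that flat bundles can
generate $CH_0$ of a surface only if its transcendental cohomology comes from
an abelian variety.

We do not determine the finitely many values left by Theorem \ref{thm2}. In
particular we say nothing about rigid flat bundles. Bloch's conjecture in
general remains open, and so do the question of \cite{BE1} on the vanishing of
the algebraic Chern-Simons classes, and the question whether the Chern classes
of the individual bundles $R^jf_*\Omega^\bullet_{X'/X}$ are torsion (see
\cite{EV} for $j=1$). Nor do we prove an analogue of Theorem \ref{thm2} for
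$n\ge3$.

As in \cite{E1}, the method is to degenerate the connection to a Higgs field.
Here the spectral cover may be singular, reducible and non-reduced, and the
moduli space may be obstructed. We show nevertheless, by comparing dimensions,
that twisting by line bundles on the spectral cover sweeps out a component of
the general fiber of the Hitchin map. One such orbit then specializes onto the
whole nilpotent cone of its component (section 2). Theorem \ref{thm2} needs in
addition that the determinants of the eigenbundles are flat (section 1).

\subsection{Earlier work}
The closest results we know in Chow groups are those of Langer \cite{La}, who
studies the discriminant of families of flat bundles under assumptions on the
monodromy group, in particular in rank two. On curves, the description of the
Hitchin fibers by line bundles is due to Hitchin \cite{H} and to Beauville,
Narasimhan and Ramanan \cite{BNR}. Donagi and Markman \cite{DM} treat smooth
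Lagrangian spectral covers in any dimension, and Lemma \ref{periods} adapts the
period map of that theory. The relation \eqref{res} below is a codimension one
form of the known constraints on the Chern character of a quantizable sheaf
with Lagrangian support (\cite{BNT}, \cite{BGKP}). We give a direct proof of
it.

\section{Higgs bundles and spectral covers}

\subsection{Moduli}\label{subsec:mod}
We fix $r$ and an ample divisor $H$ on $X$. A {\em Higgs bundle} will be a
semistable pair $(E,\theta)$, with
$\theta\in H^0(X,\End(E)\otimes\Omega^1_X)$ and $\theta\wedge\theta=0$, whose
Chern classes vanish in rational cohomology. Let $\MHod\to\A^1$ be Simpson's
moduli space of $\lambda$-connections of rank $r$. Its fibers over $0$ and $1$
are the moduli spaces $\MDol$ of Higgs bundles and $\MDR$ of flat bundles, and
$\G_m$ acts on it by scaling the operator. We use the following results of
Simpson (\cite{S1}, sections 1 and 4; \cite{S2}, sections 6 and 7; \cite{S3},
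sections 4 and 10).
\begin{itemize}
\item[(a)] $\MHod$ is quasi-projective. It is a good quotient by $GL_r$ of a
scheme of finite type carrying a universal family, and its points are the
Jordan-H\"older classes.
\item[(b)] $\MDol$ is homeomorphic to the character variety $\MB$, which is
affine, and $\MHod$ is homeomorphic to $\MDol\times\C$ over $\C$.
\item[(c)] The characteristic polynomial of $\theta$ defines a proper
$\G_m$-equivariant map $h$ from $\MDol$ to a vector space with positive
weights.
\item[(d)] For $z\in\MHod$ the limit $z_0=\lim_{t\to0}tz$ exists. It is the
graded Higgs bundle of a complex variation of Hodge structure.
\item[(e)] A polystable Higgs bundle has a hermitian metric whose Chern
connection $D$ satisfies $D\theta=0$ and $D^2=-[\theta,\theta^*]$.
\end{itemize}

Let $\pi:Y\to X$ be an alteration. To a point of $\MHod$ we attach the class
$\kappa=[\pi^*E]\in K_0(Y)$, and to a point $(M_j)$ of $\Pic(Y)^r$ the class
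$\kappa=\sum[M_j]$. The next lemma is the usual specialization argument.

\begin{lem}\label{spec}
Let each of $N$ and $N'$ be either $\MHod$ or $\Pic(Y)^r$, and let
$W\subset N\times N'$ be closed and irreducible. If $\kappa(z)=\kappa(z')$ for
$(z,z')$ in a dense open subset of $W$, then this holds on all of $W$.
\end{lem}

\begin{proof}
A good quotient sends invariant closed sets to closed sets. So by (a), and by
the existence of Poincar\'e bundles, some irreducible variety carrying both
families maps onto $W$. Taking curves in it, we are reduced to the following.
Let $C$ be a smooth connected curve and let $\xi\in K_0(Y\times C)$ vanish on
almost all fibers. Then $\xi$ vanishes on all fibers.

Choose a countable algebraically closed field of definition $k$, over which a
given point of $C$ is rational. As $\xi$ vanishes at a $k$-generic complex
point, it vanishes over a finitely generated $k(C)$-algebra, hence over a
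finite extension of $k(C)$. After a finite cover of $C$, the class $\xi$ is
therefore a sum of direct images from fibers. Such a class restricts to zero on
each fiber, since the normal bundles are trivial.
\end{proof}

Applying this to the closure of $\G_mz\times\{z\}$, one finds
\begin{equation}\label{limit}
\kappa(z)=\kappa(z_0)\qquad\text{for all } z\in\MHod.
\end{equation}
By (d), flat bundles and Higgs bundles of rank $r$ thus have the same set of
classes.

\subsection{Twisting}\label{subsec:tw}
Let $(E,\theta)$ be a polystable Higgs bundle. Let $\sA$ be the image of the
symmetric algebra of $T_X$ in $\End(E)$, and let
$$
p:\Sigma=\Spec\sA\to X
$$
be the spectral cover. It is a closed subscheme of $T^*X$, finite over $X$, and
$E=p_*\sF$ for a sheaf $\sF$ with support $\Sigma$. The group $\Pic^0(\Sigma)$
is a connected algebraic group with Lie algebra $H^1(\Sigma,\sO_\Sigma)$
(\cite{BLR}, 8.2 and 8.4).

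For $L\in\Pic^0(\Sigma)$ put $E_L=p_*(\sF\otimes L)$. Locally on $X$ this is
isomorphic to $(E,\theta)$. Tensoring with $L$ preserves the Hilbert
polynomials of all sheaves on $\Sigma$, so $E_L$ is again a polystable Higgs
bundle. We obtain a morphism $\Pic^0(\Sigma)\to\MDol$, whose image $O$ lies in
a fiber of $h$.

By a {\em splitting} of $(E,\theta)$ we mean an alteration $\pi:Y\to X$
together with a full flag of subbundles of $\pi^*E$, stable under $\pi^*\sA$.
One exists: take a stable flag over a finite extension of $\C(X)$, and resolve
its closure in the flag bundle. Let $M_1,\dots,M_r$ be the successive
quotients. The action of $\pi^*\sA$ on $M_j$ defines a morphism
$s_j:Y\to\Sigma$ over $X$, and the $s_j(Y)$ cover $\Sigma$. Tensoring the flag
with the invertible $\pi^*\sA$-module $\pi^*p_*L$ gives
\begin{equation}\label{twist}
[\pi^*E_L]=\sum_j[M_j\otimes s_j^*L].
\end{equation}
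We denote by $A\subset\Pic^0(Y)^r$ the image of the homomorphism
$L\mapsto(s_j^*L)_j$. It is an abelian variety.

\begin{lem}\label{orbit}
One has $\dim A\le\dim O$.
\end{lem}

\begin{proof}
If $E_L$ and $E_{L'}$ define the same point, then
$\sF\otimes L\cong\sF\otimes L'$, as both are polystable. The sheaf $s_j^*\sF$
has some rank $\rho_j>0$. Taking determinants gives
$s_j^*L^{\rho_j}\cong s_j^*L'^{\rho_j}$. So each fiber of $\Pic^0(\Sigma)\to O$
has finite image in $A$.
\end{proof}

\subsection{Eigenbundles}
We keep these notations, and take $D$ as in (e). Let $e$ be an idempotent
section of $\sA$ over an open set of $X$ for the classical topology. Then
$e\circ D$ is a connection on $eE$. Let $D_e$ be the connection it induces on
$\det(eE)$.

\begin{lem}\label{flat}
The connection $D_e$ is flat. If $e=e'+e''$ is a sum of orthogonal idempotents
of $\sA$, then $D_e=D_{e'}\otimes D_{e''}$.
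\end{lem}

\begin{proof}
The second assertion holds because off-diagonal blocks have trace zero. The
curvature of $D_e$ is
$$
\Tr(eD^2)+\Tr(e\,De\wedge De).
$$
The graded commutator $[\theta,\ ]$ is a derivation which kills $e$, and its
values have trace zero. So the first term is $-\Tr[\theta,e\theta^*]=0$.

The form $De$ is of type $(1,0)$ and exchanges $eE$ and $(1-e)E$. From
$[\theta,e]=0$ and $D\theta=0$ one gets $[\theta,De]=0$. At a point $x$, the
joint eigenvalues of $\theta$ on $eE_x$ and on $(1-e)E_x$ are disjoint. Hence
the off-diagonal part of the Koszul complex
$(\End(E_x)\otimes\Lambda^\bullet T^*_xX,[\theta,\ ])$ is exact, and
$De=[\theta,u]$ at $x$ for some $u\in\End(E_x)$. The second term is then
$\Tr[\theta,eu\,De]=0$.
\end{proof}

Let $P(Y)\subset CH^2(Y)\otimes\Q$ be the subspace spanned by the products of
two elements of $\Pic^0(Y)$.

\begin{prop}\label{prod}
For all $L\in\Pic^0(\Sigma)$ one has
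$\pi^*\ch_2(E_L)-\pi^*\ch_2(E)\in P(Y)$.
\end{prop}

\begin{proof}
Let $I$ run through the classes of the relation $s_j=s_k$ on $\{1,\dots,r\}$.
Put $M_I=\bigotimes_{j\in I}M_j$, and $L_I=s_j^*L$ for $j\in I$. We write a line
bundle for its first Chern class. By \eqref{twist}, the difference to be
computed is
$$
\sum_IM_I\cdot L_I+\frac12\sum_I|I|\,L_I^2,
$$
and we have to show that the first sum lies in $P(Y)$.

Let $y\in Y$, let $\sigma\in\Sigma$ lie over $\pi(y)$, and let
$J=\{j\mid s_j(y)=\sigma\}$. Near $\pi(y)$ there is an idempotent $e$ of $\sA$
which is $1$ at $\sigma$ and $0$ at the other points of the fiber. It preserves
the flag. Near $y$ it acts on $M_j$ by $1$ if $j\in J$, and by $0$ otherwise.
So near $y$
$$
\bigotimes_{j\in J}M_j\cong\pi^*\det(eE),
$$
and this bundle carries the flat connection $\pi^*D_e$.

Choose a divisor $\Delta=\bigcup\Delta_\alpha$ on $Y$, with irreducible
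components $\Delta_\alpha$, outside of which distinct maps $s_j$ take distinct
values. For $y\notin\Delta$ the sets $J$ are the classes $I$, so we get a flat
connection $\nabla_I$ on $M_I|_{Y\setminus\Delta}$. Take a frame of $M_I$ at a
general point of $\Delta_\alpha$, and let $2\pi i\,a_{I\alpha}$ be the integral
of the connection form over a small loop around $\Delta_\alpha$. The flat
connection lifts the class of $M_I$ to
$H^2_\Delta(Y,\C)=\bigoplus\C[\Delta_\alpha]$, with coefficients
$-a_{I\alpha}$.

Now let $y$ be a general point of $\Delta_\alpha$. There the sets $J$ are the
classes of the relation $s_j|_{\Delta_\alpha}=s_k|_{\Delta_\alpha}$, which we
call the $\alpha$-classes. By Lemma \ref{flat}, the connection
$\bigotimes_{I\subset J}\nabla_I$ extends across $y$. Therefore
\begin{equation}\label{res}
M_I+\sum_\alpha a_{I\alpha}\Delta_\alpha=0\ \text{ in }H^2(Y,\C),
\qquad
\sum_{I\subset J}a_{I\alpha}=0
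\end{equation}
for every $I$, and for every $\alpha$-class $J$. Applying a $\Q$-linear
retraction $\C\to\Q$, we may assume that \eqref{res} holds with
$a_{I\alpha}\in\Q$. Then
$$
Q_I=M_I+\sum_\alpha a_{I\alpha}\Delta_\alpha\in\Pic^0(Y)\otimes\Q .
$$
The bundle $L_I|_{\Delta_\alpha}$, and with it the product
$\Delta_\alpha\cdot L_I$, depends only on the $\alpha$-class containing $I$. So
$\sum_Ia_{I\alpha}\,\Delta_\alpha\cdot L_I=0$ for each $\alpha$, and
$\sum M_I\cdot L_I=\sum Q_I\cdot L_I$ lies in $P(Y)$.
\end{proof}

\section{Proof of the theorems}

\subsection{Notations}
Let $Z$ be an irreducible component of $\MDol$, with its reduced structure, and
let $B=h(Z)$. Both are stable under $\G_m$. Let $Z'$ be the normalization of
$Z$, and let
$$
Z'\xrightarrow{\ h'\ }B'\longrightarrow B
$$
be the Stein factorization. Then $B'$ is normal, and the general fiber of $h'$
is irreducible. The ring of $B'$ is a graded domain, finite over the ring of
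$B$. So it has no elements of negative degree, and only constants in degree
$0$. Hence $B'$ has a single point $0'$ over $0$, and $0'$ is the limit of
every $\G_m$-orbit.

The geometric generic point of $Z$ is represented by a polystable Higgs bundle.
Choose a splitting of it and spread out. This gives a smooth irreducible
variety $U$ dominating $Z$, a family of polystable Higgs bundles on
$X\times U$, and a family of splittings $\sY\to X\times U$, with $\sY$ smooth
and projective over $U$. It comes with morphisms $s_j:\sY\to T^*X\times U$. Let
$$
q:\bigcup_js_j(\sY)\to U
$$
be the projection. It is proper, and its fibers are the spaces underlying the
spectral covers. After shrinking $U$, the sheaf $R^1q_*\C$ is locally constant.

We fix a general point $u\in U$, with image $z\in Z$. So $U\to B$ has rank
$\dim B$ at $u$, the point $z$ is smooth on $Z$ and lies on no other component
of $\MDol$, and the fiber $h'^{-1}(b')$ through $z$ is irreducible. The
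notations $E$, $\Sigma$, $Y$, $M_j$, $A$, $O$ of \ref{subsec:tw} refer to this
point. As $O$ is irreducible and contains $z$, it lies in $Z$.

\subsection{Dimensions}

\begin{lem}\label{half}
If $V\subset Z$ is a complete subvariety, then $2\dim V\le\dim Z$.
\end{lem}

\begin{proof}
Let $\varphi:\MDol\to\MB$ be the homeomorphism. Let $Z^0$ be the set of smooth
points of $Z$ lying on no other component. Then $\varphi(Z^0)$ is open in $\MB$
and is a manifold of real dimension $2\dim Z$. By invariance of domain, every
irreducible component of $\MB$ which meets it has dimension $\dim Z$. So
$\varphi(Z)$ is contained in a closed affine subscheme of $\MB$ of dimension
$\dim Z$, and such a scheme has no homology in degrees $>\dim Z$. On the other
hand the fundamental class of $V$ is not zero in $H_{2\dim V}(\MDol,\Q)$,
because $\MDol$ is quasi-projective.
\end{proof}

\begin{lem}\label{periods}
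One has $\dim B\le\dim A$.
\end{lem}

\begin{proof}
Let $\lambda_j\in H^0(\sY,\Omega^1_\sY)$ be the inverse image under $s_j$ of the
Liouville form of $T^*X$. It is closed on each fiber $Y_t$, as $Y_t$ is
projective. We get a holomorphic section
$$
t\longmapsto[\lambda]_t=([\lambda_j|_{Y_t}])_j\in H^1(Y_t,\C)^r
$$
of a flat bundle on $U$. The images $\sI_t$ of the maps
$(s_j^*):H^1(\Sigma_t,\C)\to H^1(Y_t,\C)^r$ form a local subsystem, defined
over $\Q$.

We claim that $[\lambda]_t\in\sI_t$. Indeed, extend the proper surjection
$\coprod_jY_t\to\Sigma_t$ to a hypercovering $S_\bullet$ by smooth projective
varieties (\cite{D1}, 6.2). The inverse images of the Liouville form on the
$S_n$ are closed and compatible with the face maps. So they define a class in
$H^1(S_\bullet,\C)=H^1(\Sigma_t,\C)$, which restricts to $[\lambda]_t$.

Hence for a tangent vector $v$ at $u$, the Gau{\ss}-Manin derivative
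$\nabla_v[\lambda]$ lies in $\sI_u$. It is represented by the forms
$\mu_j(v)=(\iota_{\tilde v}\,d\lambda_j)|_Y$, where $\tilde v$ is any
$C^\infty$ lifting of $v$. Since $d\lambda_j|_Y=0$, these forms do not depend
on the lifting, and local holomorphic liftings show that they are holomorphic.
Where $\sY\to X\times U$ is \'etale, one can write
$\lambda_j=\sum_a\xi_{ja}(x,t)\,dx_a$, and then
$$
\mu_j(v)=\sum_av(\xi_{ja})\,dx_a .
$$
The coordinates of $h$ are the elementary symmetric functions of the
$\lambda_j$. So if all $\mu_j(v)$ vanish, $v$ is killed by the differential of
$U\to B$.

Thus $\sI_u\cap H^0(Y,\Omega^1_Y)^r$ has dimension at least $\dim B$. Its
complex conjugate lies in $\sI_u$ as well, and injects into $H^1(Y,\sO_Y)^r$.
Finally the map $H^1(\Sigma,\C)\to H^1(Y,\sO_Y)^r$ factors through
$H^1(\Sigma,\sO_\Sigma)$, so its image lies in the Lie algebra of $A$.
\end{proof}

\begin{prop}\label{cone}
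The closure of $\G_m\cdot O$ contains $Z\cap h^{-1}(0)$.
\end{prop}

\begin{proof}
The fibers of $h$ are complete. By Lemma \ref{half}, those of $h|_Z$ have
dimension at most $g=\frac12\dim Z$. Together with Lemmas \ref{periods} and
\ref{orbit}, this gives
$$
g\le\dim B\le\dim A\le\dim O\le g .
$$
So equality holds everywhere, and all fibers of $h'$ are of pure dimension $g$.
The strict transform of $\overline O$ in $Z'$ is irreducible of dimension $g$,
passes through $z$, and is contracted by $h'$. It is therefore equal to
$h'^{-1}(b')$.

As $h'$ is equidimensional and $B'$ is normal, $h'$ is universally open, by
Chevalley's criterion (\cite{EGA}, 14.4.4). Make the base change $\A^1\to B'$,
$t\mapsto tb'$, which sends $0$ to $0'$. By openness, the fiber over $0$ lies
in the closure of the other fibers. So $h'^{-1}(0')$ lies in the closure of
$\G_m\cdot h'^{-1}(b')$. It remains to take images in $Z$.
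\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{subsec:pf}
Let $T_Z\subset\Pic(Y)^r$ be the translate of $A$ by $(M_1,\dots,M_r)$. We show
that
\begin{equation}\label{same}
\kappa(Z)=\kappa(O)=\kappa(T_Z).
\end{equation}
The second equality is \eqref{twist}, and $O\subset Z$. Let
$W\subset Z\times T_Z$ be the closure of the image of
$$
\G_m\times\Pic^0(\Sigma)\to Z\times T_Z,\qquad
(t,L)\mapsto\big(t\cdot E_L,\ (M_j\otimes s_j^*L)_j\big).
$$
Scaling the Higgs field does not change the bundle. So the two classes $\kappa$
agree on this image, and by Lemma \ref{spec} on all of $W$. Since $T_Z$ is
complete, the image of $W$ in $Z$ is closed. By Proposition \ref{cone} it
contains $Z\cap h^{-1}(0)$. For any $w\in Z$ the limit $w_0$ lies in this set,
and $\kappa(w)=\kappa(w_0)$ by \eqref{limit}. This proves \eqref{same}.

There are finitely many components $Z$. Take one alteration dominating all
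those attached to them, and let $T$ be the union of the images of the $T_Z$.
Since flat bundles and Higgs bundles have the same classes, the theorem
follows. \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $\pi:Y\to X$ be the alteration just chosen. By \eqref{same} and Proposition
\ref{prod}, the class of $\pi^*\ch_2$ modulo $P(Y)$ is constant on each
irreducible component of $\MDol$, hence on each connected component. The same
is true for $\pi^*c_2$, because $\pi^*c_1^2\in P(Y)$.

The limits of $(E,\nabla)$ and $(E',\nabla')$ lie in one connected component of
$\MHod$, and so, by (b), in one connected component of $\MDol$. By
\eqref{limit} we obtain
$$
\pi^*c_2(E)-\pi^*c_2(E')=\sum_kq_k\,c_1(L_k)\cdot c_1(L'_k)
$$
in $CH^2(Y)\otimes\Q$, with $L_k,L'_k\in\Pic^0(Y)$.

Choose flat connections on the $L_k$ and $L'_k$. In view of the exact sequence
$$
F^2H^3(Y,\C)\to\HH^2(Y,\Omega^\infty\sK_2)\to CH^2(Y),
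$$
the difference of the two sides in the theorem comes from a class
$\eta\in F^2H^3(Y,\C)$. Up to sign, its analytic class is the image of $\eta$
in $H^3(Y,\C/\Q(2))$ (\cite{E2}). Every term is the second Chern class of a
flat bundle, the products being those of $L_k\oplus L'_k$. So this image is
zero by \cite{R}. As $F^2H^3(Y,\C)$ contains no real class but $0$, one has
$\eta=0$. \qed

\section{Two applications}

\subsection{Smooth spectral covers}
If the general spectral cover of a component is smooth, one can compute all the
classes on that component, including those of its most degenerate members.

\begin{prop}\label{smooth}
With the notations of section 2, assume that $\Sigma$ is smooth and connected,
and that $\sF$ is invertible. Then for every flat bundle $V$ whose limit lies in
$Z$ there is a class $\xi\in\Pic^0(\Sigma)\otimes\Q$ such that
$$
\ch_n(V)=\frac1{n!}\,p_*(\xi^n)\in CH^n(X)\otimes\Q\qquad\text{for all }n.
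$$
In particular $V$ satisfies Bloch's conjecture for any Bloch-Beilinson
filtration, and its Chern classes are torsion modulo algebraic equivalence.
\end{prop}

\begin{proof}
The Liouville form is closed on $\Sigma$, so $\Sigma$ is Lagrangian in $T^*X$.
Its normal bundle is then $\Omega^1_\Sigma$, and
$$
[T_\Sigma]+[\Omega^1_\Sigma]=p^*[T_X]+p^*[\Omega^1_X]\in K_0(\Sigma).
$$
The class $e^{-c_1/2}\,{\rm Td}$ depends only on the even components of the
Chern character. So it is the same for $T_\Sigma$ and for $p^*T_X$, and the
Grothendieck-Riemann-Roch formula becomes
$$
\ch(E_L)=p_*(e^\xi),\qquad
\xi=c_1(\sF\otimes L)-\tfrac12(K_\Sigma-p^*K_X).
$$
Let $d=\dim X$. Since $\ch_1(E_L)$ and $\ch_2(E_L)$ vanish in cohomology, the
numbers $\xi\cdot p^*H^{d-1}$ and, if $d\ge2$, $\xi^2\cdot p^*H^{d-2}$ are
zero. By the Hodge index theorem, $\xi$ is numerically trivial. Finally
$\ch(V)=\ch(E_L)$ for some $L$, by \eqref{limit} and \eqref{same}, as $\pi^*$
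is injective on rational Chow groups.
\end{proof}

\subsection{Zero cycles on surfaces}\label{subsec:surf}
Let $X$ be a surface. We say that $X$ is {\em of abelian type} if the
transcendental part of $H^2(X,\Q)$ embeds, as a Hodge structure, in the $H^2$
of an abelian variety. A very general surface of degree at least $5$ in $\PP^3$
is not of abelian type (\cite{D2}, section 7).

\begin{lem}\label{mumford}
Let $\pi_i:Y_i\to X$ be countably many alterations. If $CH_0(X)\otimes\Q$ is
spanned by the classes $\pi_{i*}(c_1(M)\cdot c_1(M'))$, for
$M,M'\in\Pic(Y_i)$, then $X$ is of abelian type.
\end{lem}

\begin{proof}
Each point $x$ satisfies a relation
$$
[x]=\sum_kq_k\,\pi_{i_k*}(c_1(M_k)\cdot c_1(M'_k)).
$$
The relations of this form are parametrized by countably many projective
varieties. One of them dominates $X$ through $x$. Let $W$ be a resolution of
it.

Let $\omega\ne0$ be a holomorphic $2$-form on $X$. Its inverse image on $W$ is
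not zero. By Mumford's theorem (\cite{M}; \cite{V}, chapter 10), it equals the
form induced by the right hand side, viewed as a correspondence. The class of a
normalized Poincar\'e bundle on a component of $\Pic(Y_i)\times Y_i$ has
K\"unneth components of types $(0,2)$ and $(1,1)$ only. So this induced form is
a combination of the numbers $\int\pi_{i_k}^*\omega\wedge a\wedge b$, with
$a,b\in H^1(Y_{i_k},\C)$, and one of these is not zero.

By duality, the sum of the images of the maps
$\pi_{i_k*}:\Lambda^2H^1(Y_{i_k},\Q)\to H^2(X,\Q)$ is a Hodge substructure
whose complexification contains $H^{0,2}(X)$. It thus contains the
transcendental part. One concludes by the semisimplicity of polarizable Hodge
structures.
\end{proof}

The second syzygy bundles of the points of $X$ can be chosen in a bounded
family. By the lemma, Theorem \ref{thm1} fails for this family unless $X$ is of
abelian type. In the same way, the conclusion of Theorem \ref{thm2} does not
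follow from the vanishing of the Abel-Jacobi invariant. Applying the lemma to
the alterations of Theorem \ref{thm1}, for $r=1,2,\dots$, one obtains:

\begin{cor}
If the classes $c_2(E)$ of the flat bundles of all ranks span the kernel of the
Albanese map of a surface $X$ over $\Q$, then $X$ is of abelian type.
\end{cor}

\begin{proof}
Modulo this kernel, $CH_0(X)\otimes\Q$ is spanned by $H\cdot\Pic(X)$, by the
hard Lefschetz theorem. So the hypothesis of Lemma \ref{mumford} holds.
\end{proof}

\renewcommand\refname{References}
\end{document}
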